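\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Joint transitivity for polynomial and Hardy field iterates}
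\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that arbitrary polynomial iterates of commuting transformations in a minimal system are jointly transitive exactly when their product and their pairwise differences are transitive. This settles the polynomial part of a problem of Donoso, Koutsogiannis and Sun, and a conjecture of \'Alvarez. For Hardy field iterates, we prove the same criterion under an independence assumption and show that it is false in general.
\end{abstract}

\maketitle

\section{Introduction - Main results}

\subsection{The joint ergodicity problem}
Let $T_1,\dots,T_d$ be commuting invertible measure-preserving transformations of a probability space. The iterates $(T_1^{a_1(n)})_n,\dots,(T_d^{a_d(n)})_n$ are \emph{jointly ergodic} if, for all bounded $f_1,\dots,f_d$, the averages of $\prod_iT_i^{a_i(n)}f_i$ converge in $L^2$ to $\prod_i\int f_i$. For linear iterates this property was characterized by Berend and Bergelson.

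\begin{theorem}[\cite{BB}]
The iterates $(T_1^n)_n,\dots,(T_d^n)_n$ are jointly ergodic if and only if $T_1\times\dots\times T_d$ and all $T_iT_j^{-1}$, $i\ne j$, are ergodic.
\end{theorem}

The analogous product and difference conditions characterize joint ergodicity for integer polynomial iterates, by work of Frantzikinakis and Kuca \cite{FK1,FK2}, and for all polynomials $\Z^\ell\to\Z^k$, by work of Koutsogiannis, Kuca and Sun \cite{KKS}. For Hardy field functions of polynomial growth they are always sufficient, and they are necessary under a mild assumption \cite{DKKST}. We study the same questions in topological dynamics.

\subsection{The joint transitivity problem}
Let $S_1,\dots,S_k$ be commuting homeomorphisms of a compact metric space $X$, and put $S_g=S_1^{g_1}\cdots S_k^{g_k}$ for $g\in\Z^k$. This system is \emph{minimal} if all orbits are dense. A family of homeomorphisms is \emph{transitive} if the orbit of some point under it is dense.

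\begin{definition}
Let $g_1,\dots,g_d$ be maps from $\Z^\ell$ (or $\N$) to $\Z^k$. The iterates $(S_{g_1(n)})_n,\dots,(S_{g_d(n)})_n$ are \emph{jointly transitive} if the points $(S_{g_1(n)}x,\dots,S_{g_d(n)}x)$ are dense in $X^d$ for every $x$ in a dense $G_\delta$ set.
\end{definition}

Glasner \cite{Gl} proved joint transitivity for distinct nonzero powers of a minimal weakly mixing transformation. Huang, Shao and Ye \cite{HSY1} extended this to polynomial iterates in nilpotent groups whose nontrivial elements are minimal and weakly mixing. Donoso, Koutsogiannis and Sun characterized the linear case with no mixing assumption.

\begin{theorem}[\cite{DKS}]\label{T:DKS}
Let $(X,S_1,\dots,S_k)$ be minimal and $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$. The iterates $(T_i^n)_n$ are jointly transitive if and only if $T_1\times\dots\times T_d$ and all $T_iT_j^{-1}$, $i\ne j$, are transitive.
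\end{theorem}

They asked for such characterizations for polynomial and Hardy field iterates. For powers of one minimal transformation, Qiu \cite{Qiu} reduced polynomial iterates to nilsystems, building on \cite{GHSWY}. For commuting transformations, the best result we know is due to \'Alvarez \cite{Al}: if the $T_i$ are transitive and the $p_i$ are nonconstant integer polynomials of distinct degrees, then the iterates $(T_i^{p_i(n)})_n$ are jointly transitive if and only if their product is transitive. He conjectured the same for pairwise independent polynomials.

Our main result has no restriction on the polynomials. Given polynomials $p_1,\dots,p_d\colon\Z^\ell\to\Z^k$, put $p_0=0$, and let $H_{ij}$ be the group of integer points in the $\Q$-span of the coefficients of the nonconstant terms of $p_i-p_j$. We write $X_{\rm eq}$ for the maximal equicontinuous factor of $X$.

\begin{theorem}\label{T:main}
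Let $(X,S_1,\dots,S_k)$ be minimal and let $p_1,\dots,p_d\colon\Z^\ell\to\Z^k$ be polynomials. The following are equivalent.
\begin{itemize}
\item[$(a)$] The iterates $(S_{p_1(n)})_n,\dots,(S_{p_d(n)})_n$ are jointly transitive.
\item[$(b)$] Both of the following hold:
\begin{itemize}
\item[$(i)$] $(S_{p_i(n)}S_{p_j(n)}^{-1})_n$ is transitive on $X$ for all $1\le i<j\le d$;
\item[$(ii)$] $(S_{p_1(n)}\times\dots\times S_{p_d(n)})_n$ is transitive on $X^d$.
\end{itemize}
\item[$(c)$] The group $H_{ij}$ is transitive on $X$ for all $0\le i<j\le d$, and $(S_{p_1(n)}\times\dots\times S_{p_d(n)})_n$ is transitive on $X_{\rm eq}^d$.
\end{itemize}
\end{theorem}

Theorem~\ref{T:DKS} is the case $p_i(n)=nt_i$, where $T_i=S_{t_i}$. The conjecture of \'Alvarez also follows.

\begin{corollary}\label{C:Al}
Let $(X,S_1,\dots,S_k)$ be minimal, let $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$, and let $p_1,\dots,p_d$ be integer polynomials, any two of which are linearly independent modulo constants. The iterates $(T_i^{p_i(n)})_n$ are jointly transitive if and only if $(T_1^{p_1(n)}\times\dots\times T_d^{p_d(n)})_n$ is transitive.
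\end{corollary}

The main step is a saturation theorem, which extends that of \cite{Qiu} to commuting transformations. Here $\pi_\infty\colon X\to X_\infty$ is the maximal $\infty$-step pro-nilfactor (see Section~\ref{S:cubes}).

\begin{theorem}\label{T:sat}
In the setting of Theorem~\ref{T:main}, assume that $H_{ij}$ is transitive for all $0\le i<j\le d$. For open $V_0,\dots,V_d\subseteq X$, the set $\bigcap_{i=0}^dS_{-p_i(n)}V_i$ is nonempty for some $n$ if and only if $\bigcap_{i=0}^dS_{-p_i(n)}\Int\pi_\infty(V_i)$ is nonempty for some $n$.
\end{theorem}

We turn to Hardy fields, that is, fields of germs of real functions at $+\infty$ that are closed under differentiation. We assume that they contain the real polynomials.

\begin{theorem}\label{T:Hardy}
Let $a_1,\dots,a_d$ be functions of polynomial growth from a Hardy field. Assume that, for some $\varepsilon>0$, we have $|a(x)-q(x)|/x^\varepsilon\to\infty$ for every nontrivial real linear combination $a$ of them and every real polynomial $q$. Let $(X,S_1,\dots,S_k)$ be minimal and $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$. The iterates $(T_i^{\lfloor a_i(n)\rfloor})_{n\in\N}$ are jointly transitive if and only if each $T_i$ is transitive.
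\end{theorem}

This covers distinct positive non-integer powers of $n$, and also families such as $n^{3/2}$, $n^{3/2}+n^{1/2}$, $n\log n$. For these iterates the analogues of $(i)$ and $(ii)$ again characterize joint transitivity, since $(ii)$ makes each $T_i$ transitive. For general Hardy field iterates they do not.

\begin{theorem}\label{T:counter}
Let $a_1(x)=(\log_3(2x+1))^3$ and $a_2(x)=3x-2a_1(x)$. There is a minimal system $(X,T_1,T_2)$ for which $(T_1^{\lfloor a_1(n)\rfloor}T_2^{-\lfloor a_2(n)\rfloor})_{n\in\N}$ and $(T_1^{\lfloor a_1(n)\rfloor}\times T_2^{\lfloor a_2(n)\rfloor})_{n\in\N}$ are transitive, but the two iterates are not jointly transitive.
\end{theorem}

The measure-theoretic characterization does hold for this pair \cite{DKKST}, so the two theories differ here.

\subsection{Structure of the paper}
Section~\ref{S:2} collects facts on cubes and polynomial recurrence. In Section~\ref{S:3} we prove a structure theorem for polynomial configurations in an arbitrary minimal system (Theorem~\ref{T:structure}) and deduce Theorems~\ref{T:main} and~\ref{T:sat}. Section~\ref{S:4} treats Hardy field iterates.

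We use Bergelson's PET induction \cite{Be}, in the colour-focusing form of \cite{BL,HSY1,Qiu}. The obstacle is that this induction sees only leading coefficients, which need not act transitively. We therefore run it modulo a subgroup $K$, and show that it replaces $K$ by finitely many subgroups of larger rank. Theorem~\ref{T:structure} is a topological counterpart of the seminorm estimates of \cite{KKS}. Improving one direction while keeping the others is an idea from the seminorm smoothing of \cite{FK1,DKKST}, although we use neither seminorms nor concatenation.

\section{Background material and preliminary facts}\label{S:2}

\noindent\textbf{Definitions and conventions.}
The letters $G$ and $\Gamma$ denote free abelian groups of finite rank. A \emph{$G$-system} is a compact metric space with an action $(S_g)_{g\in G}$ by homeomorphisms. A map $\Z^\ell\to G$ is a \emph{polynomial} if its coordinates are polynomials with rational coefficients. For an open set $D\subseteq X$ we put $D^\perp=X\setminus\ol D$. We use two standard facts.
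\begin{itemize}
\item[(F1)] A factor map $\pi$ between minimal systems sends nonempty open sets to sets with nonempty interior. Hence, if $Z$ and $V$ are open and $\pi(Z)\subseteq\ol V$, then $Z\subseteq\ol{\pi^{-1}V}$.
\item[(F2)] If any group acts minimally and $H$ is a normal subgroup, then every nonempty open set meets an $H$-minimal set. Indeed, the group permutes the $H$-minimal sets.
\end{itemize}

\subsection{Patterns and joint transitivity}
A \emph{pattern} is a finite family of pairs $(q,V_q)$, where $q$ is a polynomial and $V_q$ is open; a polynomial may occur more than once. A \emph{solution} is a pair $(x,n)$ such that $S_{q(n)}x\in V_q$ for all pairs of the pattern. A solvable pattern stays solvable if the same polynomial is subtracted from every $q$, or if a set $V_q$ is replaced by an open set whose closure contains it.

\begin{lemma}[{\cite[Lemma 2.1]{DKS}}]\label{L:equiv}
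In a minimal system, the iterates $(S_{g_i(n)})_n$ are jointly transitive if and only if, for all nonempty open $V_0,\dots,V_d$, some $n$ satisfies $V_0\cap\bigcap_{i\ge1}S_{-g_i(n)}V_i\ne\emptyset$.
\end{lemma}

The proof in \cite{DKS} applies to any index set.

\subsection{Dynamical cubes and regionally proximal relations}\label{S:cubes}
The following argument goes back to Glasner \cite{Gl}.

\begin{lemma}\label{L:min}
Let $X$ be a minimal $G$-system, $I$ a finite set, and $\Gamma\le G^I$ a subgroup containing the diagonal. Then the closure of the $\Gamma$-orbit of the diagonal of $X^I$ is $\Gamma$-minimal.
\end{lemma}

\begin{proof}
Take $x\in X$ and a minimal idempotent $u$ of the Ellis semigroup $E$ of $X$ with $ux=x$. The idempotent $(u,\dots,u)$ lies in the closure of $\Gamma$ in $E^I$. It is minimal in $E^I$, hence in this closure. So $(x,\dots,x)$ is a $\Gamma$-minimal point, and its orbit closure contains the diagonal.
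\end{proof}

A \emph{list} is a finite, possibly empty, tuple $\bK=(K_1,\dots,K_s)$ of subgroups of $G$, taken up to order. For $\epsilon\in\{0,1\}^s$ and $k_j\in K_j$, write $\epsilon\cdot k=\sum_j\epsilon_jk_j$. The \emph{cube space} $\bQ_\bK(X)$ is the closure of the set of points $(S_{\epsilon\cdot k}x)_\epsilon$. If $X$ is minimal, then by Lemma~\ref{L:min} the cube space is minimal under the group $\Gamma_\bK$ of all $(g+\epsilon\cdot k)_\epsilon$. We let $\Gamma_\bK$ act on $X$ through the coordinate $\epsilon=0$, so that $c\mapsto c_0$ is a factor map. The subgroup
\[\tilde K_j=\{((1-\epsilon_j)k)_\epsilon:k\in K_j\}\le\Gamma_\bK\]
acts on $X$ as $K_j$ does. For open $U\subseteq X$, it leaves invariant the open set
\[W_j(U)=\{c\in\bQ_\bK(X):c_\epsilon\in U\text{ whenever }\epsilon_j=1\}.\]
We also define the open set
\[B_\bK(U)=\{x:\text{there are }k_j\in K_j\text{ with }S_{\epsilon\cdot k}x\in U\text{ for all }\epsilon\ne0\}.\]
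It contains $U$, and it can only shrink when $U$ or an entry of $\bK$ shrinks, or when entries are added. The image of $\bigcap_jW_j(U)$ in $X$ lies between $B_\bK(U)$ and its closure.

For minimal $X$, let $\RP^{[\infty]}$ be the set of $(x,y)$ such that $(x,y,\dots,y)\in\bQ_{(G,\dots,G)}(X)$ in every dimension. This is a closed invariant equivalence relation, and $X_\infty=X/\RP^{[\infty]}$ is an inverse limit of minimal nilsystems \cite{HKM,SY,GGY,GMV}.

Call a list \emph{large for $X$} if each entry contains a finite-index subgroup of some subgroup that is transitive on $X$. The next lemma extends \cite[Corollary 2.3]{DKS}; see also \cite{SX}.

\begin{lemma}\label{L:large}
If $X$ is minimal and $\bK$ is large for $X$, then $\pi_\infty^{-1}\pi_\infty(U)\subseteq\ol{B_\bK(U)}$ for every open $U$.
\end{lemma}

\begin{proof}
Let $K_j$ contain a subgroup of index at most $m$ in the transitive group $H_j$, and let $\bH$ contain $m$ copies of each $H_j$. Among any $m$ elements of $H_j$, some nonempty subfamily has its sum in $K_j$. Hence $B_\bH(U)\subseteq B_\bK(U)$.

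The space $\bQ_\bH(X)$ depends on an entry $H$ only through the closure of $\{(x,S_hx):x\in X,h\in H\}$, which is $X^2$ for transitive $H$. Replacing the entries one at a time gives $\bQ_\bH(X)=\bQ_{(G,\dots,G)}(X)$. So, if $y\in U$ and $\pi_\infty(x)=\pi_\infty(y)$, then $(x,y,\dots,y)\in\bQ_\bH(X)$ and $x\in\ol{B_\bH(U)}$.
\end{proof}

\subsection{Polynomial recurrence}
\begin{theorem}[\cite{BL}]\label{T:BL}
Let $q_1,\dots,q_r\colon\Z\to G$ be polynomials vanishing at $0$. For every finite colouring of $G$, there are $v\in G$ and arbitrarily large $m\in\N$ such that all the points $v+q_i(m)$ have the same colour.
\end{theorem}

\begin{lemma}\label{L:generic}
Let $f$ be a nonzero real polynomial on $\Z^\ell$. A solvable pattern in a minimal system has a solution $(x,n)$ with $f(n)\ne0$.
\end{lemma}

\begin{proof}
Let $(x_0,n_0)$ be a solution and put $V=\bigcap_qS_{-q(n_0)}V_q$. Choose $\nu$ such that $m\mapsto f(n_0+m\nu)$ is not identically zero. Cover $X$ by finitely many translates of $V$, and colour $g$ by a translate containing $S_gx_0$. Theorem~\ref{T:BL}, applied to the polynomials $q(n_0+m\nu)-q(n_0)$, gives solutions with $n=n_0+m\nu$ and $m$ arbitrarily large.
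\end{proof}

For one transformation, a statement like the next one follows from the density of minimal points proved in \cite{HSY2}.

\begin{lemma}\label{L:rec}
Let $Y$ be a minimal $\Gamma$-system, $V\subseteq Y$ a nonempty open set, and $P\ni0$ a finite set of polynomials $\Z^\ell\to\Gamma$ vanishing at $0$. There are $m\in\N$, a minimal $(\Gamma\times\Z^\ell)$-system $M$, on which $h\in\Z^\ell$ acts as $\sigma_h$, and continuous $\Gamma$-equivariant maps $\theta_q\colon M\to Y$, $q\in P$, such that:
\begin{itemize}
\item[$(i)$] $\bigcap_q\theta_q^{-1}V\ne\emptyset$;
\item[$(ii)$] if $q$ is linear, then $\theta_q\sigma_h=S_{q(mh)}\theta_q$;
\item[$(iii)$] every point $(\theta_q(\omega))_q$, $\omega\in M$, is a limit of points $(S_{q(n)}y)_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b$ bound the degrees in $P$, and let $\Pi$ be the group of polynomials $\Z^\ell\to\Gamma$ of degree at most $b$. Let $N\subseteq Y^\Pi$ be the closure of the set of points $(S_{q(n)}y)_{q\in\Pi}$. It is invariant under the maps
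\[(\tau_r\omega)(q)=\omega(q+r),\quad r\in\Pi,\qquad(\sigma_h\omega)(q)=\omega(q(\cdot+h)),\quad h\in\Z^\ell,\]
and $\omega(q+g)=S_g\omega(q)$ for constant $g$. Let $F_e$ be generated by all $\sigma_h$ and all $\tau_r$ with $\deg r\le e$. Since $\tau_r\sigma_h=\sigma_h\tau_{r(\cdot+h)}$, the group $F_{e-1}$ is normal in $F_e$, and $F_0$ is an action of $\Gamma\times\Z^\ell$.

Take an $F_b$-minimal set $N_0\subseteq N$ and $\omega\in N_0$. Cover $Y$ by finitely many translates of $V$, and colour $r\in\Pi$ by a translate containing $\omega(r)$. The maps $m\mapsto q(m\,\cdot)$ are polynomials $\Z\to\Pi$ vanishing at $0$. By Theorem~\ref{T:BL} there are $r$, $m$ and $g\in\Gamma$ with $\omega(r+q(m\,\cdot))\in S_gV$ for all $q\in P$. Put $\theta_q(\xi)=\xi(q(m\,\cdot))$. The open set $\bigcap_q\theta_q^{-1}V$ contains $\tau_{r-g}\omega\in N_0$. By $b$ applications of (F2), it meets an $F_0$-minimal set $M$. Properties $(ii)$ and $(iii)$ hold on all of $N$.
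\end{proof}

\section{The proof of the main result}\label{S:3}

\subsection{Structured sets}
A nonempty family $\cL$ of lists is \emph{directed} if any two of its members are sublists of a third.

\begin{definition}
Let $V,O,D$ be open sets. We say that $V$ is \emph{$\bK$-dense in $O$} if $V$ meets $B_\bK(U)$ for every nonempty open $U\subseteq O$. We say that $D$ is \emph{$\cL$-structured} if every nonempty open subset of $D$ contains a nonempty open $U$ such that $B_\bK(U)\subseteq\ol D$ for some $\bK\in\cL$. When $\cL=\{\bK\}$ we say \emph{$\bK$-structured}.
\end{definition}

Whether $D$ is $\cL$-structured depends only on $\ol D$.

\begin{lemma}\label{L:algebra}
Let $X$ be minimal and $\cL$ directed.
\begin{itemize}
\item[$(i)$] The $\cL$-structured sets are closed under translations, unions, finite intersections and the operation $D\mapsto D^\perp$.
\item[$(ii)$] Suppose that all lists in $\cL$ are large for $X$. If an $\cL$-structured set $D$ meets $\pi_\infty^{-1}\Int\pi_\infty(V)$, with $V$ open, then $D$ meets $V$.
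\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Translations and unions are clear. For intersections, shrink $U$ twice, pass to a common list, and note that an open subset of $\ol{D_1}\cap\ol{D_2}$ lies in $\ol{D_1\cap D_2}$.

Now let $O\subseteq D^\perp$ be nonempty and open. Choose a finite $F\subseteq G$ with $X=\bigcup_{g\in F}S_{-g}O$, and a maximal $E\subseteq F$ such that $Z=\bigcap_{g\in E}S_{-g}D$ is nonempty. For some $h\in F$, the $\cL$-structured set $S_hZ$ meets $O$. Then $h\notin E$, so $S_hZ\subseteq D^\perp$ by maximality. The required $U$ can be found in $S_hZ\cap O$.

$(ii)$ Take a nonempty open $U\subseteq D\cap\pi_\infty^{-1}\pi_\infty(V)$ with $B_\bK(U)\subseteq\ol D$. By Lemma~\ref{L:large}, $\ol D$ contains a point of $V$.
\end{proof}

The next proposition is our only tool for linear configurations.

\begin{proposition}\label{P:proj}
Let $\pi\colon Y\to X$ be a factor map between minimal $G$-systems, and let $\bK=(K_1,\dots,K_s)$. Let $W=\bigcap_jW_j$, where $W_j\subseteq Y$ is open and $K_j$-invariant. If $V$ is $\bK$-dense in $O\subseteq X$ and $W$ meets $\pi^{-1}O$, then $W$ meets $\pi^{-1}V$.
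\end{proposition}

\begin{proof}
We induct on $s$, for all groups and systems. If $s=0$, then $W=Y$ and $V\ne\emptyset$.

Let $s\ge1$ and $W'=\bigcap_{j<s}W_j$. Choose a finite $F\subseteq G$ such that the sets $S_g(W\cap\pi^{-1}O)$, $g\in F$, cover $Y$. Call $E\subseteq F$ \emph{attained} if there are $y\in Y$ and $u_g\in K_s$ with
\[S_{u_g}y\in S_g(W'\cap\pi^{-1}V)\quad\text{for all }g\in E.\]
Take a maximal attained $E$, with its point $y$, and take $h\in F$ with $y\in S_h(W\cap\pi^{-1}O)$. If $h\in E$, then $S_{u_h-h}y\in W\cap\pi^{-1}V$, because $W_s$ is $K_s$-invariant. It remains to rule out $h\notin E$.

In that case put $I=E\cup\{h\}$ and $u_h=0$. Let $Y^*\subseteq Y^I$ be the closure of the set of points $(S_{v_g}z)_{g\in I}$ with $z\in Y$ and $v_g\in K_s$, and define $X^*$ likewise. By Lemma~\ref{L:min}, $\pi$ induces a factor map $Y^*\to X^*$ of minimal systems for the group generated by $K_s^I$ and the diagonal copy of $G$. Put
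\[W_j^*=Y^*\cap\prod_{g\in I}S_gW_j,\qquad O^*=X^*\cap\Big(\prod_{g\in E}S_gV\times S_hO\Big),\qquad V^*=X^*\cap\prod_{g\in I}S_gV.\]
The set $W_j^*$ is invariant under the diagonal $K_j$. The point $(S_{u_g}y)_g$ lies in $\bigcap_{j<s}W_j^*$ and projects into $O^*$.

We claim that $V^*$ is $(K_1,\dots,K_{s-1})$-dense in $O^*$. A nonempty open $U^*\subseteq O^*$ contains a set $X^*\cap\prod_gS_{v_g}U$, where $v_g\in K_s$, $v_h=0$, the set $U\subseteq S_hO$ is nonempty and open, and $S_{v_g}U\subseteq S_gV$ for $g\in E$. By hypothesis there are $x\in S_hV$ and $k_j\in K_j$ with $S_{\epsilon\cdot k}x\in U$ for all nonzero $\epsilon\in\{0,1\}^s$. Define $x^*\in X^*$ by $x_h^*=x$ and $x_g^*=S_{v_g+k_s}x$ for $g\in E$. Then $x^*\in V^*$, and every nonempty sum of $k_1,\dots,k_{s-1}$ moves $x^*$ into $U^*$. This proves the claim.

By induction, some point of $\bigcap_{j<s}W_j^*$ projects into $V^*$. These conditions are open, so the point can be taken of the form $(S_{v_g}z)_g$. Hence $I$ is attained, contrary to the maximality of $E$.
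\end{proof}

\begin{corollary}\label{C:proj}
If $\pi\colon Y\to X$ is a factor map between minimal systems and $U\subseteq Y$ is open, then $\Int\ol{\pi(B_\bK(U))}$ is $\bK$-structured. In particular, $B_\bK(U)$ is $\bK$-structured.
\end{corollary}

\begin{proof}
Let $C=\ol{\pi(B_\bK(U))}$. Apply Proposition~\ref{P:proj} to $\bQ_\bK(Y)\to Y\to X$ and the sets $W_j(U)$, whose intersection has dense image in $C$. It shows that $X\setminus C$ is not $\bK$-dense in any nonempty open $O\subseteq C$. This is the assertion.
\end{proof}

\subsection{PET induction modulo a subgroup}
Let $K\le G\le\Gamma$, and let $\Lambda$ be a list of subgroups of $\Gamma$. Denote by $\cL(\Lambda,K)$ the directed family of all lists $(\Lambda,K_1',\dots,K_m')$, $m\ge0$, such that $K\le K_i'\le G$ and each $K_i'$ has larger rank than $K$. For a $G$-valued polynomial $q$, let $\deg_Kq$ be the degree of its image in $(G/K)\otimes\Q$, with constants having degree $0$.

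\begin{proposition}\label{P:PET}
Let $Y$ be a minimal $\Gamma$-system. Let $A,O\subseteq Y$ be $K$-invariant open sets such that $A$ is $\bM$-dense in $O$ for every $\bM\in\cL(\Lambda,K)$. Let $p$ be a $G$-valued polynomial, and let $\cA,\cB$ be patterns with $G$-valued polynomials such that:
\begin{itemize}
\item each $(q,V_q)\in\cA$ has $V_q$ invariant under $K$ and $\deg_K(p-q)\ge1$;
\item each set in $\cB$ is invariant under some entry of $\Lambda$.
\end{itemize}
If $\cA\cup\cB\cup\{(p,O)\}$ is solvable, then so is $\cA\cup\cB\cup\{(p,A)\}$.
\end{proposition}

\begin{proof}
Degrees and leading forms (top homogeneous parts) are computed in $(G/K)\otimes\Q$. Let $P$ consist of $p$ and the polynomials of $\cA$, and let $\Delta=\max_{q\in P}\deg_K(p-q)$. The \emph{weight} of $w\in P$ is the sequence $(t_1,t_2,\dots)$, where $t_e$ counts the distinct leading forms of degree $e$ among the $q-w$, $q\in P$. We compare weights at the largest index where they differ; this is a well-ordering. The \emph{type} is $0$ if $\Delta\le1$. Otherwise it is the least weight of a $w\in P$ with $\deg_K(p-w)=\Delta$. We induct on the type, for all choices of the sets and of $\cB$.

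\emph{Normalization.} Take a solution with $n=n_0$. Replace each polynomial $q$ by $q(n_0+mn)-q(n_0)$, and translate its set by $S_{-q(n_0)}$, doing so for both $A$ and $O$. This preserves the hypotheses and the type. All polynomials now vanish at $0$, and the intersection $V$ of $O$ with all sets of $\cA\cup\cB$ is nonempty. For suitable $m$, all coefficients lie in $G$, and any coefficient of a difference of members of $P$ that vanishes in $(G/K)\otimes\Q$ lies in $K$. The polynomials of $\cA$ matter only modulo $K$. So we may merge pairs of $\cA$ whose polynomials have the same image, by intersecting their sets.

\emph{The case $\Delta\le1$.} Subtract $p$ from all polynomials. We may replace each polynomial of $\cA$ by a linear map $a$ with $\deg_Ka=1$. Apply Lemma~\ref{L:rec} to $V$ and all the polynomials, obtaining $M$ and a new integer $m$. With $\Z^\ell$ acting trivially on $Y$, the map $\theta_0\colon M\to Y$ is a factor map. For $(a,V_a)\in\cA$, the set $\theta_a^{-1}V_a$ is invariant under the group generated by $K$ and the elements $(-a(mh),h)$. This group acts on $Y$ as $K+a(m\Z^\ell)$, which has larger rank than $K$. For $(q,V_q)\in\cB$, the set $\theta_q^{-1}V_q$ is invariant under an entry of $\Lambda$; we intersect those belonging to the same entry. The intersection $W$ of all these sets meets $\theta_0^{-1}O$. By Proposition~\ref{P:proj} it meets $\theta_0^{-1}A$, and Lemma~\ref{L:rec}$(iii)$ gives a solution.

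\emph{The case $\Delta\ge2$.} Choose $w$ realizing the type and subtract it from all polynomials. Thus $w=0$ and $\deg_Kp=\Delta$. Let $\cC$ be $\cA\cup\cB$ with the pair $(w,V_w)$ of $\cA$ removed. Choose a finite $F\subseteq\Gamma$ with $Y=\bigcup_{g\in F}S_gV$. Call $E\subseteq F$ \emph{attained} if there are $y\in Y$ and $n_g\in\Z^\ell$ such that $(S_{-g}y,n_g)$ solves $\cC\cup\{(p,A)\}$ for each $g\in E$. Equivalently, $(y,0)$ solves
\[\mathcal D=\{(q(\cdot+n_g),S_gV_q):g\in E,\ (q,V_q)\in\cC\cup\{(p,A)\}\}.\]
Take a maximal attained $E$. We may assume that
\begin{equation}\label{E:generic}
\deg_K(p-q(\cdot+n_g))\ge1\quad\text{for all }g\in E\text{ and }q\in P\setminus\{w\}.
\end{equation}
Indeed, for fixed $q$, the condition $\deg_K(p-q(\cdot+n))=0$ is a system of polynomial equations in $n$. It does not hold identically, since that would force $\deg_Kq\le1$ and then $\deg_Kp\le1$. So Lemma~\ref{L:generic} gives a solution $(y',n)$ of $\mathcal D$ for which \eqref{E:generic} holds after we replace $y$ by $y'$ and each $n_g$ by $n_g+n$.

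Take $h\in F$ with $y\in S_hV$. If $h\in E$, then $(S_{-h}y,n_h)$ is the required solution, because $w=0$ and $V\subseteq V_w$. Suppose that $h\notin E$. Then $(y,0)$ solves
\begin{equation}\label{E:derived}
\mathcal D\cup\{(q,S_hV_q):(q,V_q)\in\cC\}\cup\{(p,S_hO)\}.
\end{equation}
Put the pairs coming from $\cB$ in the new $\cB$, and all other pairs except the last in the new $\cA$. By \eqref{E:generic}, the hypotheses hold with $S_hA$ and $S_hO$ in place of $A$ and $O$. The new $P$ consists of the members of $P\setminus\{w\}$ and shifts of them. Shifts preserve leading forms.

We check that the type has decreased. Let $e\ge1$ be the least degree in $P\setminus\{w\}$. Suppose first that some $u\in P$ of degree $e$ has $\deg_K(p-u)=\Delta$. Subtracting $u$ leaves the leading forms of degree greater than $e$ unchanged and lowers the number of those of degree $e$ by one. So the new weight of $u$ is smaller than the old weight of $w$. If there is no such $u$, then $e=\Delta$ and all members of $P\setminus\{w\}$ have the same leading form as $p$. In this case $\Delta$ itself decreases.

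By induction, \eqref{E:derived} remains solvable with $S_hA$ in place of $S_hO$. This says that $E\cup\{h\}$ is attained, a contradiction.
\end{proof}

\subsection{A structure theorem for polynomial patterns}
Let $X$ be a minimal $G$-system and let $p_0,\dots,p_d\colon\Z^\ell\to G$ be polynomials, $d\ge1$. For open sets $V_i$, $i\ne t$, define the \emph{dual set}
\[D_t=\bigcup_{n\in\Z^\ell}\ \bigcap_{i\ne t}S_{p_t(n)-p_i(n)}V_i.\]
The pattern $\{(p_i,V_i)\}_{i=0}^d$ is solvable if and only if $V_t$ meets $D_t$. By Lemma~\ref{L:algebra}, if the $V_i$ are $\bK$-structured, then so are $D_t$ and $D_t^\perp$. The next result improves one entry of $\bK$.

\begin{proposition}\label{P:raise}
Let $\bK=(\Lambda,K)$, and assume that $\deg_K(p_i-p_j)\ge1$ for all $i\ne j$. If the sets $V_i$, $i\ne t$, are $\bK$-structured, then $D_t^\perp$ is $\cL(\Lambda,K)$-structured.
\end{proposition}

\begin{proof}
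We work in $Y=\bQ_\Lambda(X)$, with $\pi(c)=c_0$ and with $G$ embedded diagonally in $\Gamma=\Gamma_\Lambda$. Let $\tilde\Lambda$ be the list of the groups $\tilde K_j$, and put $\tilde\cL=\cL(\tilde\Lambda,K)$. Members of $\tilde\cL$ act on $X$ as members of $\cL(\Lambda,K)$. Call a set $A\cap W\subseteq Y$ \emph{split} if $A$ is open and $K$-invariant, and $W$ is a finite intersection of open sets, each invariant under an entry of $\tilde\Lambda$. (Cube spaces are used to produce invariant sets in this way in \cite{DS}.)

\emph{Claim.} If $V$ is $\bK$-structured, then every nonempty open $C\subseteq\pi^{-1}V$ meets a split set whose image lies in $\ol V$.

For open $U\subseteq X$, let $Y_U$ be the set of cubes with all coordinates in $U$. There are $\gamma=(\epsilon\cdot k)_\epsilon\in\Gamma$ and a nonempty open $U\subseteq V$ with $S_\gamma Y_U\subseteq C$. Shrink $U$ so that $B_\bK(U)\subseteq\ol V$. The set
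\[Z=\Big(\bigcup_{g\in K}S_gY_U\Big)\cap\bigcap_jW_j(U)\]
is split and contains $Y_U$. If a cube of the form $(S_{\epsilon\cdot k'}x)_\epsilon$ lies in $Z$, then $x\in B_\bK(U)$. Such cubes are dense, so $\pi(Z)\subseteq\ol V$. Since $\gamma$ acts trivially on $X$, the set $S_\gamma Z$ proves the claim.

Write $D=D_t$, and let $O_0\subseteq D^\perp$ be nonempty and open. Since $D^\perp$ is $\bK$-structured, the claim gives a split set $A_0\cap W$ that meets $\pi^{-1}O_0$ and misses $\pi^{-1}D$. Put
\[\Sigma=\bigcup_{g\in K}S_g(W\cap\pi^{-1}D),\qquad A=\Sigma^\perp.\]
Then $A$ is $K$-invariant, it contains $A_0$, and $A\cap W$ misses $\pi^{-1}D$.

We show that $\Sigma$ is $\tilde\cL$-structured. Otherwise there is a nonempty open $O\subseteq\Sigma$ in which $A$ is $\bM$-dense for every $\bM\in\tilde\cL$. Replacing $O$ by the union of its $K$-translates, we may assume that it is $K$-invariant. It then meets $W\cap\pi^{-1}D$, so the pattern formed by $(p_t,O\cap W)$ and the pairs $(p_i,\pi^{-1}V_i)$, $i\ne t$, is solvable. For a fixed $n$ occurring in a solution, the possible positions $S_{p_i(n)}y$ form a nonempty open subset of $\pi^{-1}V_i$. So the claim lets us replace the sets $\pi^{-1}V_i$, one at a time, by split sets $A_i\cap W^{(i)}$ with images in $\ol{V_i}$, keeping the pattern solvable.

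Apply Proposition~\ref{P:PET} with $p=p_t$, with the pairs $(p_i,A_i)$ in $\cA$, and with the invariant sets that make up $W$ and the $W^{(i)}$ in $\cB$. The pattern remains solvable with $A$ in place of $O$. By (F1) we may then put back the sets $\pi^{-1}V_i$. Hence $A\cap W$ meets $\pi^{-1}D$, a contradiction.

An open set invariant under an entry of $\tilde\Lambda$ is $\tilde\Lambda$-structured. So Lemma~\ref{L:algebra} shows that $A\cap W$ is $\tilde\cL$-structured. Choose a nonempty open $U\subseteq A\cap W\cap\pi^{-1}O_0$ and $\bM\in\tilde\cL$ with $B_\bM(U)\subseteq\ol{A\cap W}$. The set $\Int\ol{\pi(B_\bM(U))}$ misses $D$, meets $O_0$ by (F1), and is $\cL(\Lambda,K)$-structured by Corollary~\ref{C:proj}. As $O_0$ was arbitrary, the proof is complete.
\end{proof}

Call $K\le G$ \emph{good} if it contains a finite-index subgroup of some $H_{ij}$, $i\ne j$. Equivalently, $\deg_K(p_i-p_j)=0$ for some $i\ne j$. Let $\cL_*$ be the directed family of all lists of good subgroups.

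\begin{theorem}\label{T:structure}
In every minimal $G$-system, for all polynomials $p_0,\dots,p_d$ and all open sets $V_i$, $i\ne t$, the dual set $D_t$ is $\cL_*$-structured.
\end{theorem}

\begin{proof}
Order lists lexicographically by their numbers of entries of rank $0,1,2,\dots$. We prove by induction on $\bK$ that the conclusion holds whenever the $V_i$ are $\bK$-structured. This suffices, because every open set is structured for the list whose only entry is $\{0\}$.

If $\bK\in\cL_*$, there is nothing to prove. Otherwise write $\bK=(\Lambda,K)$ with $K$ not good, and put $\cL=\cL(\Lambda,K)$. Every member of $\cL$ is smaller than $\bK$. Set $V_t=D_t^\perp$, so that $\{(p_i,V_i)\}_{i=0}^d$ is an unsolvable pattern with $\bK$-structured sets. For each $i\ne t$ in turn, replace $V_i$ by $D_i^\perp$, computed from the current sets. The sets can only grow, they remain $\bK$-structured, and the pattern remains unsolvable. Therefore $\ol{D_t}$ does not change. By Proposition~\ref{P:raise}, the sets $V_i$, $i\ne t$, are now $\cL$-structured.

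Let $O\subseteq D_t$ be nonempty and open. For some $n$, it meets the $\cL$-structured set $Z=\bigcap_{i\ne t}S_{p_t(n)-p_i(n)}V_i$. Choose a nonempty open $U\subseteq O\cap Z$ and $\bM\in\cL$ with $B_\bM(U)\subseteq\ol Z$. The sets $V_i'=S_{p_i(n)-p_t(n)}B_\bM(U)$ lie in $\ol{V_i}$ and are $\bM$-structured by Corollary~\ref{C:proj}. By induction, their dual set is $\cL_*$-structured. It contains $U$ and lies in $\ol{D_t}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sat}]
Put $O_i=\pi_\infty^{-1}\Int\pi_\infty(V_i)$. By (F1), $V_i\subseteq\ol{O_i}$, which gives the forward direction. Conversely, suppose that $\{(p_i,O_i)\}$ is solvable. All lists in $\cL_*$ are large for $X$. By Theorem~\ref{T:structure} and Lemma~\ref{L:algebra}$(ii)$, a dual set that meets $O_t$ also meets $V_t$. So we can replace $O_t$ by $V_t$ for $t=0,\dots,d$ in turn.
\end{proof}

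\subsection{The proof of Theorem~\ref{T:main}}
It remains to treat nilsystems. Let $C=N/\Gamma_N$ be a connected nilmanifold and let $N^\circ$ be the identity component of $N$. The group $N$ acts on the maximal factor torus $[N^\circ,N^\circ]\backslash C$ by unipotent affine maps. Leibman \cite{Le} proved that a polynomial orbit, indexed by $\Z^\ell$, is dense in $C$ if and only if its image in this torus is dense.

\begin{proposition}\label{P:nil}
Let $X$ be a minimal $\Z^k$-nilsystem and let $p_0=0$. If $(S_{p_1(n)}\times\dots\times S_{p_d(n)})_n$ is transitive on $X_{\rm eq}^d$, then $\{(p_i,V_i)\}_{i=0}^d$ is solvable for all nonempty open sets $V_i$.
\end{proposition}

\begin{proof}
Suppose not, and shrink each $V_i$ into a connected component $C_i$. The components have a common stabilizer $G_0$ of finite index. Choose $m$ with $p_i(mn+r)-p_i(r)\in G_0$ for all $i,n,r$. Call $r\in\{0,\dots,m-1\}^\ell$ \emph{relevant} if $S_{p_i(r)}C_0=C_i$ for all $i$. Let $\T$ be the maximal factor torus of $C_0$, and let $A_g$ be the linear part of the action of $g\in G_0$ on it.

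Fix a relevant $r$ and put $q_i(n)=p_i(mn+r)-p_i(r)$. For $x\in V_0$, the sequence $(S_{q_i(n)}x)_{i=1}^d$ misses $\prod_iS_{-p_i(r)}V_i$, so it is not dense in $C_0^d$. Let $z\in\T$ be the image of $x$. By the theorems of Leibman and Weyl, there is a nonzero tuple $\chi$ of characters $\T\to\R/\Z$ such that
\begin{equation}\label{E:char}
\sum_{i=1}^d\chi_i(S_{q_i(n)}z-z)=0\quad\text{for all }n.
\end{equation}
By Baire's theorem, one $\chi$ works on a nonempty open set of $z$. It then works for all $z$, because the left side is affine in $z$. Replacing $z$ by $S_gz$ shows that the group of tuples that work for all $z$ is invariant under every $A_g$. These maps commute and are unipotent, so the group contains a nonzero tuple $\chi^r$ fixed by all of them.

Let $\T_1$ be the largest quotient of $\T$ on which all $A_g$ act trivially. Then $G_0$ acts on $\T_1$ by rotations, and $\chi^r$ is a nonzero character of $\T_1^d$. Identify two points of $X$ when some $S_g$ carries them to points of $C_0$ with the same image in $\T_1$. The quotient $X_1$ is a factor on which $G_0$, and hence $\Z^k$, acts equicontinuously. Thus $X_1$ is a minimal rotation, and by hypothesis the sequence $(S_{p_i(n)}z)_{i=1}^d$ is dense in $X_1^d$ for every $z\in\T_1$. Its terms in the image of $C_1\times\dots\times C_d$, which is open, come from relevant residues $r$. By \eqref{E:char}, the terms with a given $r$ lie in a translate of the nowhere dense set $\ker\chi^r$. There are finitely many $r$, so this is a contradiction.
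\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
$(a)\Rightarrow(b)$. A diagonal point is transitive for the product. By Lemma~\ref{L:equiv}, for all nonempty open $U,V$ there is $n$ with $S_{p_i(n)-p_j(n)}U\cap V\ne\emptyset$, and Baire's theorem gives $(i)$.

$(b)\Rightarrow(c)$. The sequence $(S_{p_i(n)-p_j(n)})_n$ is transitive, by $(i)$ if $i,j\ge1$ and by $(ii)$ if one index is $0$. The values of $p_i-p_j$ lie in a coset of $H_{ij}$, so $H_{ij}$ is transitive. Transitivity of the product passes to factors.

$(c)\Rightarrow(a)$. Let $V_0,\dots,V_d$ be nonempty and open. The sets $\Int\pi_\infty(V_i)$ contain preimages of nonempty open subsets of a common nilsystem factor. By Proposition~\ref{P:nil}, their pattern is solvable. Now apply Theorem~\ref{T:sat} and Lemma~\ref{L:equiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Al}]
Write $T_i=S_{t_i}$ and consider the polynomials $p_i(n)t_i$. If the product is transitive, then so is each $H_{0i}$. By independence, $H_{ij}\supseteq H_{0i}$ for $1\le i<j\le d$. So condition $(c)$ holds. The converse is part of Theorem~\ref{T:main}.
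\end{proof}

\section{Hardy field iterates}\label{S:4}

\subsection{The proof of Theorem~\ref{T:Hardy}}
As in \cite{Fr,Ts}, we replace the functions by their Taylor polynomials on short intervals. We use several variables, chosen so that a fixed integer combination of the Taylor coefficients converges to a transitive direction. Put $a_0=0$, and assume as we may that $\varepsilon<1$.

\begin{lemma}\label{L:tune}
There are $\ell,R\in\N$ and vectors $M=M(N)\in\Z^\ell$, with $M=o(N)$, for which the numbers $c_{i,\alpha}(N)=a_i^{(|\alpha|)}(N)M^\alpha/\alpha!$, indexed by multi-indices $|\alpha|\le R$, have the following properties as $N\to\infty$.
\begin{itemize}
\item[$(i)$] For each fixed $h\in\Z^\ell$, we have $a_i(N+M\cdot h)=\sum_\alpha c_{i,\alpha}(N)h^\alpha+o(1)$.
\item[$(ii)$] For $0\le i<j\le d$, there are integers $u_\alpha$, $\alpha\ne0$, independent of $N$, such that $\sum_{\alpha\ne0}u_\alpha(c_{i,\alpha}(N),c_{j,\alpha}(N))$ tends to $(1,0)$ or to $(0,1)$.
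\end{itemize}
\end{lemma}

\begin{proof}
For nonzero $f$ in the Hardy field, l'H\^opital's rule shows that $\ord f=\lim\log|f(x)|/\log x$ exists in $[-\infty,\infty]$ and equals $\lim xf'(x)/f(x)$. If it is finite, then $f'/f=O(1/x)$. Fix $C$ with $\ord a_i\le C$ for all $i\ge1$. Every nontrivial linear combination $b$ of $a_1,\dots,a_d$ satisfies
\[\varepsilon-r\le\ord b^{(r)}\le C-r\quad\text{for all }r\ge0.\]
Indeed, if the lower bound failed, then $r$ integrations would put $b$ within $O(x^\varepsilon)$ of a polynomial. The upper bound follows by induction.

Fix an integer $r>C$. For each pair $i<j$ we find functions $z,z_1$, with $\ord z\le r-\varepsilon$ and $\ord z_1\le r+1-\varepsilon$, such that the map $f\mapsto zf^{(r)}+z_1f^{(r+1)}$ sends one of $a_i,a_j$ to $1$ and the other to $0$. If $i=0$, take $z=1/a_j^{(r)}$ and $z_1=0$. Otherwise, after exchanging $i$ and $j$ if necessary, $a_i^{(r)}/a_j^{(r)}$ has a finite limit $c$. Put $b=a_i-ca_j$ and $\psi=b^{(r)}/a_j^{(r)}$. Since $\psi\to0$, the function $\psi'/\psi$ is not integrable at infinity, so $\ord(\psi'/\psi)\ge-1$. The functions
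\[z_1=\frac{\psi}{\psi'b^{(r)}},\qquad z=-z_1\frac{a_j^{(r+1)}}{a_j^{(r)}}\]
have the stated orders, and the associated map sends $a_j$ to $0$ and $b$, hence $a_i$, to $1$. Rounding $z(N)$ and $z_1(N)$ to integers $Z$ and $Z_1$ changes these values by $o(1)$, because $r>C$.

Let $\delta=\varepsilon/(4r+4)$ and $\beta=\lfloor N^{1-\delta}\rfloor$. For large $N$, the integers $Z$ and $Z_1$ have at most $r$ and $r+1$ digits in base $\beta$. Let $M$ list $1$, $\beta$ and all these digits, for all pairs, each digit carrying the sign of its number. Then $Z$ and $Z_1$ are sums of monomials in $M$ of degrees $r$ and $r+1$, by formulas independent of $N$. This gives $(ii)$ when $R\ge r+1$. Taylor's theorem gives $(i)$ when $\delta(R+1)>C$.
\end{proof}

We also use two equidistribution theorems, valid under the hypothesis of Theorem~\ref{T:Hardy}. Each $a_i(n)$ is equidistributed modulo $1$ \cite{Bo}. If $T_1,\dots,T_d$ are minimal translations of a nilmanifold, then $(T_i^{\lfloor a_i(n)\rfloor}x)_{i=1}^d$ is equidistributed in its $d$-th power for every $x$ \cite[Theorem 1.1]{Ts}.

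\begin{proof}[Proof of Theorem~\ref{T:Hardy}]
Necessity is clear. For sufficiency, enlarge the set of generators so that $T_i=S_{e_i}$, where $e_1,\dots,e_k$ is the standard basis. Let $V_0,\dots,V_d$ be nonempty and open, and put $O_i=\pi_\infty^{-1}\Int\pi_\infty(V_i)$.

\emph{Step 1: the suspension.} On every nilsystem factor, each $T_i$ is transitive and distal, hence minimal. So the equidistribution theorems give $x_0\in O_0$, $0<\eta<1/4$ and infinitely many $N$ such that, for $1\le i\le d$, the point $T_i^{\lfloor a_i(N)\rfloor}x_0$ lies in a fixed compact subset of $O_i$ and $\{a_i(N)\}\in[2\eta,1-2\eta]$. We restrict to these $N$.

Let $\hat X$ be the quotient of $X\times\R^k$ by $(S_gx,s)\sim(x,s+g)$, with the flow $[x,s]+v=[x,s+v]$. Let $C_0=(-\eta,\eta)^k$, and obtain $C_i$ by replacing the $i$-th factor by $(\eta,1-\eta)$. Put $\hat V_i=[V_i\times C_i]$ and $\hat O_i=[O_i\times C_i]$. If $[x,s]\in\hat V_0$ with $s\in C_0$, and $[x,s]+ae_i\in\hat V_i$, then $x\in V_0$ and $T_i^{\lfloor a\rfloor}x\in V_i$. By Lemma~\ref{L:equiv}, it suffices to find $z\in\hat V_0$ and $n$ with $z+a_i(n)e_i\in\hat V_i$ for all $i\ge1$.

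\emph{Step 2: a limit system.} Let $\Gamma$ be the direct sum of $\Z^k$ and the free abelian group on symbols $e_{i,\alpha}$, with $1\le i\le d$ and $|\alpha|\le R$. Let $\phi_N\colon\Gamma\to\R^k$ be the identity on $\Z^k$ and send $e_{i,\alpha}$ to $c_{i,\alpha}(N)e_i$. Put $p_0=0$ and $p_i(h)=\sum_\alpha h^\alpha e_{i,\alpha}$. Let $\Gamma$ act on $\hat X^\Gamma$ by shifts. Along a subsequence, the points $\omega_N=([x_0,\phi_N(\gamma)])_{\gamma\in\Gamma}$ converge to some $\omega$, and $\omega(p_i(0))\in\hat O_i$ for all $i$.

By the Auslander--Ellis theorem, $\omega$ is proximal to a minimal point $\omega'$ of its orbit closure. The times at which $\omega$ visits any neighbourhood of $\omega'$ then contain all finite sums of some sequence \cite[Chapter 8]{Fu}. Fix $\gamma\in\Gamma$ and write $\omega(\gamma)=[x,s]$. Approximating $\omega$ by $\omega_N$, we find, for each $m\ge2$, a point $z$ arbitrarily close to $\omega(\gamma)$ and $v_1,\dots,v_m\in\R^k$ such that all $z+\epsilon\cdot v$, $\epsilon\ne0$, are arbitrarily close to $\omega'(\gamma)$. Projecting to $\R^k/\Z^k$ shows that the $v_j$ are close to $\Z^k$ and that $\omega'(\gamma)=[x',s]$ for some $x'$. Rounding the $v_j$ gives $(x,x')\in\RP^{[\infty]}$. Hence $\omega'(p_i(0))\in\hat O_i$ as well.

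Let $Y$ be the orbit closure of $\omega'$, and let $\theta(\xi)=\xi(0)$ for $\xi\in Y$. We have shown that $\{(p_i,\theta^{-1}\hat O_i)\}$ is solvable in the minimal $\Gamma$-system $Y$.

\emph{Step 3: replacing $\hat O_t$ by $\hat V_t$.} Let $\Gamma_1\supseteq\Z^k$ be the group of those $\gamma$ for which $\phi_N(\gamma)$ converges to a point $\phi(\gamma)\in\Z^k$. For $\gamma\in\Gamma_1$ and $\xi\in Y$ we have $\theta(S_\gamma\xi)=\theta(\xi)+\phi(\gamma)$. By Lemma~\ref{L:tune}$(ii)$, each $\phi(H_{ij}\cap\Gamma_1)$ contains one of $e_1,\dots,e_d$. So, for $\bK\in\cL_*$, the list $\bK_1$ obtained by intersecting each entry with $\Gamma_1$ acts on $X$ as a large list.

Suppose that a dual set in $Y$ meets $\theta^{-1}\hat O_t$ but misses $\theta^{-1}\hat V_t$. By Theorem~\ref{T:structure}, there are a nonempty open $U\subseteq\theta^{-1}\hat O_t$ and $\bK\in\cL_*$ such that $B_\bK(U)$ misses $\theta^{-1}\hat V_t$. By (F2), $U$ meets a $\Gamma_1$-minimal set $Y_1$. Then $\theta(Y_1)=[X\times\{s\}]$ for some $s\in C_t$, so $\theta$ defines a factor map $\theta_1\colon Y_1\to X$. The set $\Int\ol{\theta_1(B_{\bK_1}(U\cap Y_1))}$ meets $O_t$, misses $V_t$, and is $\bK_1$-structured by Corollary~\ref{C:proj}. This contradicts Lemma~\ref{L:algebra}$(ii)$.

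We may therefore replace $\hat O_t$ by $\hat V_t$ for each $t$ in turn. Since $Y$ lies in the orbit closure of $\omega$, there are $\gamma$ and $h$ with $\omega(\gamma+p_i(h))\in\hat V_i$ for all $i$. By Lemma~\ref{L:tune}$(i)$, for large $N$ the point $z=\omega_N(\gamma)$ and the integer $n=N+M\cdot h$ are as required in Step 1.
\end{proof}

\subsection{The proof of Theorem~\ref{T:counter}}
Let $(Y,R)$ be the Chacon subshift, generated by the words $w_1=0$ and $w_{j+1}=w_jw_j1w_j$, of lengths $h_j=(3^j-1)/2$. It is infinite and minimal, and it has a weakly mixing measure of full support \cite[Chapter 5]{PF}. Put $N(U,V)=\{m:R^mU\cap V\ne\emptyset\}$. By weak mixing, for nonempty open $U,V$ and a nonconstant integer polynomial $q$, the set of $n$ with $q(n)\in N(U,V)$ has lower Banach density one. For each $j$, every point of $Y$ is a concatenation of copies of $w_j$, with at most one extra letter $1$ between consecutive copies.

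\begin{lemma}\label{L:Chacon}
$(i)$ There is a nonempty open $U$ with $h_j+2\notin N(U,U)$ for all $j$.

$(ii)$ For cylinders $U,V$ and all large $j$, if $t\in N(U,V)$ and $0\le t\le3j^3$, then $t-h_{j+1}\in N(U,V)$.
\end{lemma}

\begin{proof}
$(i)$ Choose $m$ such that no word of length $m$ in $Y$ has period $1$ or $2$, and let $U$ be the cylinder of a word of length $2m+1$. If $h_j\ge2m+1$, then in any occurrence of this word the first or the last $m$ letters lie within one copy of $w_j$. They recur $h_j$ or $h_j+1$ places later, so they cannot also recur $h_j+2$ places later. For the finitely many remaining $j$, shrink $U$, using the absence of periodic points.

$(ii)$ For large $j$, a word witnessing $t\in N(U,V)$ has length at most $h_j$. It occurs in $w_jw_j$ or $w_j1w_j$, hence in $w_{j+1}$. In $w_{j+1}w_{j+1}$, read $U$ in the second copy and $V$ in the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
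Let $X=Y\times\Z/3\Z$, with $T_1(y,c)=(R^2y,c+1)$ and $T_2(y,c)=(R^{-1}y,c-1)$. The system is minimal, since $T_1T_2^2(y,c)=(y,c-1)$. For $n\in\N$ put $u=\lfloor a_1(n)\rfloor$ and $e=\lceil2a_1(n)\rceil-2u\in\{0,1,2\}$. Then
\[T_1^{\lfloor a_1(n)\rfloor}(y,c)=(R^{2u}y,\,c+u),\qquad T_2^{\lfloor a_2(n)\rfloor}(y,c)=(R^{2u+e-3n}y,\,c+2u+e).\]
For $e\in\{1,2\}$, the integers $n$ with given $(u,e)$ form an interval whose length tends to infinity with $u$. We have $e=0$ exactly when $a_1(n)$ is an integer. By the Gelfond--Schneider theorem, this happens exactly when $n=h_j$ for some $j$, and then $u=j^3$. By Baire's theorem, we may check transitivity on pairs of basic open sets.

The difference sends $(y,c)$ to $(R^{3n-e}y,c-u-e)$. Take $e=1$ and a large $u$ in the required residue class, and then $n$ with $3n-1\in N(U,V)$. So the difference is transitive.

For the product, the required increments in $(\Z/3\Z)^2$ determine $e$ and the residue of $u$. We need $2u\in N(U_1,V_1)$ and $2u+e-3n\in N(U_2,V_2)$ for given cylinders. If $e\ne0$, choose a large suitable $u$ and then $n$. If $e=0$, choose a large $j$ in the required residue class, recalling that $j^3\equiv j\pmod3$, with $2j^3\in N(U_1,V_1)$ and $2j^3+1\in N(U_2,V_2)$. For $n=h_j$ we have $2u-3n=2j^3+1-h_{j+1}$, which lies in $N(U_2,V_2)$ by Lemma~\ref{L:Chacon}$(ii)$. So the product is transitive.

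Finally, take $U$ from Lemma~\ref{L:Chacon}$(i)$. Suppose that, for some $n$, the two iterates send $(y,c)$ into $U\times\{c\}$ and $R^3U\times\{c\}$ respectively. Then $e=0$, so $n=h_j$ for some $j$. Both $R^{2u}y$ and $R^{2u-2-h_{j+1}}y$ lie in $U$, which is impossible. Hence no point of $X$ has a dense joint orbit.
\end{proof}

In this example, transitivity of the product depends on a set of times of density zero. This suggests the following corrected form of the Hardy field question, which we have settled only for the families in Theorem~\ref{T:Hardy}.

\begin{problem}
Are Hardy field iterates of polynomial growth in a minimal system jointly transitive whenever their product and their pairwise differences are transitive along every subset of $\N$ of density one?
\end{problem}

\end{document}
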